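# Estimation of Gaussian graphs from one Glauber trajectory: the degree enters through its square root

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe one trajectory of the Glauber dynamics of a Gaussian law in $\mathbb R^p$, and ask how long it must be to determine the graph of conditional dependences. The graph has degree at most $d$, and the non-zero partial correlations are at least $\kappa$ in absolute value. Nothing is assumed on the condition number or the mixing time. For a stationary trajectory we prove that, up to logarithms, $\sqrt d/\kappa^2$ updates per coordinate suffice, and that neither exponent can be lowered. In particular, the known lower bound $\kappa^{-2}\log p$ is not tight. A trajectory can also be far more informative than independent observations, of which nearly $d$ are needed. From an arbitrary initial state, $d/\kappa^2$ updates per coordinate suffice, up to a logarithm.

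## 1. Introduction

Let $K$ be a positive definite $p\times p$ matrix, and set $\Theta_{ij}=K_{ij}/\sqrt{K_{ii}K_{jj}}$. The graph of the law $\mathcal N(0,K^{-1})$ joins $i\ne j$ when $\Theta_{ij}\neq0$. We write $\mathcal K(p,d,\kappa)$ for the set of those $K$ whose graph has degree at most $d$ and which satisfy $|\Theta_{ij}|\ge\kappa$ on every edge.

The *Glauber dynamics* $X(t)$ of this law gives each coordinate an independent Poisson clock of rate one. When clock $i$ rings at time $t$, coordinate $i$ is redrawn from its conditional law:
$$X_i(t)=-\sum_{k\ne i}\frac{K_{ik}}{K_{ii}}X_k(t-)+\frac{\varepsilon_t}{\sqrt{K_{ii}}},\qquad \varepsilon_t\sim\mathcal N(0,1).$$
A trajectory of length $T$ contains about $pT$ new real numbers, as many as $T$ independent observations. We want to know how large $T$ must be for the graph to be recovered.

For independent observations, Misra, Vuffray and Lokhov [6] show that a sample of order $d\kappa^{-2}\log p$ suffices on $\mathcal K(p,d,\kappa)$. Wang, Wainwright and Ramchandran [12] show that, for $\kappa\le 1/2$ and $p\ge 2d$, one needs at least of order
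$$\kappa^{-2}\log p+\frac{d\log(p/d)}{\log(1+d)}\tag{1}$$
observations. Learning from the dynamics was initiated for discrete models by Bresler, Gamarnik and Shah [2], and for Gaussian models by Tirukkonda, Rayas and Dasarathy [11]. Shen, Wu, Majid and Moitra [9] give a polynomial-time procedure whose guarantee is free of the mixing time. They prove that $T$ must be at least of order $\kappa^{-2}\log p$, and pose the problem of closing the gap between this bound and the mixing-free upper bounds. Tirukkonda and Dasarathy [10] obtain mixing-free bounds with the optimal dependence $\kappa^{-2}$. What remains is the role of the degree. To our knowledge, the available mixing-free upper bounds grow at least like $d^2$, whereas the lower bound does not involve $d$.

We show that for a stationary trajectory the exponent of $d$ is $1/2$. Stationarity does not bring mixing: the relaxation time is unbounded on $\mathcal K(p,d,\kappa)$. At this length, a vertex may be updated far fewer times than it has neighbours, so its regression on them is underdetermined.

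Our starting point is the approach of Giraud [3] to Gaussian graphs. A regression vector is selected for each vertex by minimizing an empirical criterion over a collection. No condition on the covariance is needed, because empirical norms control population norms on all sparse vectors at once, as soon as the number of observations is of order $d\log p$. We use this idea with short time windows in place of observations. The price $d\log p$ is then paid in the *number* of windows, and a short trajectory contains many short windows. The resulting control is weak, but it reduces the candidate vectors to a small collection, within which selection is possible.

Several other ingredients are borrowed. The forward and backward martingales follow Lyons and Zheng [5]. The covering of an ellipsoid by cubes is the argument for linear classes found in Zhang [13]. The correction of a plug-in estimate of a quadratic functional is as in Bickel and Ritov [1]. The lower bound uses a truncated second moment [4], which we bound with a perturbed test function [7].

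Section 2 describes the estimator and Section 3 states the results. Section 4 lists what is left open, and Section 5 contains the proofs.

### A few notations

We write $|b|$, $|b|_\infty$ and $|b|_0$ for the Euclidean norm, the sup norm and the number of non-zero entries of $b$. The symbols $C$, $c$ and $O(\cdot)$ refer to positive absolute constants, which may change from line to line. We assume $1\le d<p$. For a confidence level $\delta\in(0,1/2]$ we put
$$L=\log(pT/\delta),\qquad B=4\sqrt L,$$
and $\mathrm{clip}(x)$ is the point of $[-2B,2B]$ closest to $x$. An integral $\int g\,dX_i$ is a sum over the jumps of $X_i$.

## 2. Estimation procedure

We observe a stationary trajectory on $[-T,T]$. The first half provides a collection of candidates, and the second half is used to select among them.

The procedure targets the processes $Y_i=(KX)_i/\sqrt{K_{ii}}$. Each is a combination of at most $d+1$ coordinates, and $\mathbb E[Y_i(t)Y_j(t)]=\Theta_{ij}$. We do not estimate $Y_i$ itself, but only its increments over short times.

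### 2.1. Collection of candidates

Let $\hat s_k^2$ be the sum of the squared jumps of $X_k$ on $[-T,0]$, divided by $2T$. It estimates $1/K_{kk}$. Since $Y_i$ has unit variance at all times, we keep only the sparse combinations that stay bounded:
$$\mathcal C=\Big\{b\in\mathbb R^p:\ |b|_0\le d+1,\ \ \max_k|b_k|\hat s_k\le2,\ \ \sup_{-T\le t\le0}\big|b\cdot(X(t)-X(-T))\big|\le2B\Big\}.$$
Given $\rho>0$, the collection $\mathcal M$ is a maximal $\rho$-separated subset of $\mathcal C$ for the norm $(\sum_k b_k^2\hat s_k^2)^{1/2}$. It is chosen as a function of the first half of the trajectory.

### 2.2. Selection procedure

We cut $[0,T]$ into $n\ge T$ windows $I=(t_I,t_I+h]$, where $h=T/n$. For functions of two times $s<t$ in a common window, we set
$$\langle\varphi,\varphi'\rangle=\frac1{Th}\sum_I\iint_{s<t,\ s,t\in I}\varphi(s,t)\varphi'(s,t)\,ds\,dt,\qquad\|\varphi\|^2=\langle\varphi,\varphi\rangle .$$
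With a vector $b$ we associate
$$\varphi_b(s,t)=\mathrm{clip}\big(b\cdot(X(t)-X(s))\big),\qquad g_b(t)=\frac1h\int_{t_I}^t\varphi_b(s,t-)\,ds\quad(t\in I),$$
$$\ell_i(b)=-\frac2{\hat s_iT}\int_0^Tg_b\,dX_i .$$
The statistic $\ell_i(b)$ estimates the scalar product of $\varphi_b$ with the increments of $Y_i$. For each vertex $i$, we let $\hat b_i$ be a minimizer over $\mathcal M$ of
$$\mathrm{Crit}_i(b)=\|\varphi_b\|^2-2\ell_i(b).$$

### 2.3. The estimator

Write $X_i(I)$ for the increment of $X_i$ over $I$. For $i\ne j$, we set
$$\hat\Theta_{ij}=\ell_i(\hat b_j)+\ell_j(\hat b_i)-\langle\varphi_{\hat b_i},\varphi_{\hat b_j}\rangle-\frac1{\hat s_i\hat s_jTh}\sum_IX_i(I)X_j(I).\tag{2}$$
The first three terms estimate the covariance of $Y_i$ and $Y_j$ within windows. The last one estimates the covariance of their window averages.

**Choice of the tuning parameters.** Let
$$\psi=\min\Big\{\frac{d^{1/4}}{\sqrt T},\ \frac1{\sqrt T}+\frac dT\Big\}.$$

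- **(A)** If the first term is the smaller, we take $n=\lceil T\sqrt d\rceil$ and $\rho^2=L^2d^{3/4}T^{-1/2}$.
- **(B)** Otherwise, we take $n=\lceil T\rceil$ and $\rho^2=1/T$.

**Computational cost.** Building $\mathcal M$ requires a search over all supports of size $d+1$. Our results concern the information in the trajectory, and do not replace the polynomial-time guarantee of [9].

## 3. The main result

**Theorem 1.** *There are absolute constants $c_0,C>0$ with the following property. Assume that the graph of $K$ has degree at most $d$, that the trajectory is stationary, and that $T\ge 1$ and $L^2\psi\le c_0$. Then, with probability at least $1-\delta$,*
$$\max_{i\ne j}|\hat\Theta_{ij}-\Theta_{ij}|\le CL^2\min\Big\{\frac{d^{1/4}}{\sqrt T},\ \frac1{\sqrt T}+\frac dT\Big\}.$$

Let $T^*(p,d,\kappa)$ be the smallest length of a stationary trajectory from which some estimator recovers the graph with probability at least $2/3$, for every $K\in\mathcal K(p,d,\kappa)$.

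**Corollary 1.** *For $\kappa\le1/2$,*
$$T^*(p,d,\kappa)\le C\log^4(p/\kappa)\,\min\Big\{\frac{\sqrt d}{\kappa^2},\ \frac1{\kappa^2}+\frac d\kappa\Big\}.$$

For fixed $\kappa$ and $p=d^2$, a trajectory of length $d^{1/2+o(1)}$ is thus sufficient. By (1), independent sampling requires $d^{1-o(1)}$ observations.

The lower bound of [9] also applies to a stationary start. Indeed, for $\kappa\le1/2$, the trajectory of a model with a single edge of strength $\kappa$ has Kullback–Leibler divergence $O(\kappa^2(1+T))$ from that of $K=I$. Fano's inequality then gives $1+T^*\ge c\kappa^{-2}\log p$ once $p$ exceeds an absolute constant. Corollary 1 attains this bound, up to logarithms, whenever $d\le1/\kappa$.

### 3.1. Is the factor $\sqrt d$ avoidable?

It is not, even when only one edge is in doubt.

**Theorem 2.** *There are absolute constants $C$ and $d_0$ such that, if $p>d\ge d_0$ and $2/\sqrt d\le\kappa\le(\log d)^{-3}$, then*
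$$T^*(p,d,\kappa)\ge\frac{\sqrt d}{\kappa\,(\log d)^C}.$$

The bound $\kappa^{-2}\log p$ is therefore not tight once $d\kappa^2$ exceeds a power of $\log p$.

Taking $p=d+1$ and $\kappa=(\log d)^{-3}$ in Theorem 2, and $d=1$ in the Fano bound, we obtain the optimal exponents. *A bound $T^*\le d^{a}\kappa^{-b}\,\mathrm{polylog}(p/\kappa)$ holds for all $p$, $d$ and $\kappa\le 1/2$ if and only if $a\ge1/2$ and $b\ge2$.*

The obstruction is a hidden fast mode. Two vertices interact through a linear combination of their common neighbours, which relaxes in a time $1/\lambda$. The interaction is seen directly only when the two vertices are updated within this time of each other, which takes $T\approx\lambda/\kappa^2$. The combination itself stays hidden until $T\approx d/\lambda$. The choice $\lambda=\kappa\sqrt d$ balances the two.

### 3.2. Can we start from an arbitrary state?

A stationary start is a mixture of deterministic ones, so Theorem 2 remains valid for the worst initial state. In the other direction, we obtain a bound linear in $d$.

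We apply the vertex-wise least squares of [3] at the update times; to our knowledge, regression at these times also underlies one of the procedures of [10]. Let $\mathbf X$ be the $n_i\times p$ matrix whose rows are the states $X(t)$ at the $n_i$ rings of clock $i$ in $[0,T]$, and let $\mathbf X_i$ be its $i$th column. Let $\hat\theta^{(i)}$ minimize $|\mathbf X_i-\mathbf X\theta|^2$ subject to $\theta_i=0$ and $|\theta|_0\le d$. Denote the minimum by $n_i\tilde s_i^2$, and set $\tilde\Theta_{ij}=-\hat\theta^{(i)}_j\tilde s_j/\tilde s_i$.

**Proposition 1.** *Assume that the graph of $K$ has degree at most $d$, and that $T\ge1$ and $T\ge CdL$. For every initial state, with probability at least $1-\delta$,*
$$\max_{i\ne j}|\tilde\Theta_{ij}-\Theta_{ij}|\le C\sqrt{dL/T}.$$

A length $CdL/\kappa^2$ thus suffices for exact recovery. Neither the condition number nor the initial state enters this bound, even through a logarithm.

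## 4. Conclusion

For a stationary trajectory, the optimal exponents of the degree and of the inverse edge strength are $1/2$ and $2$. Our bounds agree up to logarithms when $d\le1/\kappa$, and also when $\kappa=(\log d)^{-a}$ for a fixed $a\ge3$.

Some questions remain open. Between these two regimes, our bounds on the joint dependence on $(d,\kappa)$ differ by a factor of at most $1/\kappa$, up to logarithms. Theorem 2 does not cover $\kappa>(\log d)^{-3}$. For the worst initial state, we only show that the exponent of $d$ lies in $[1/2,1]$. Finally, we do not know whether the rate $\sqrt d$ can be reached in polynomial time.

## 5. Proofs

Rescaling the coordinates does not affect our estimators. Except in Sections 5.4 and 5.5, we therefore assume $K=\Theta$. We write $\Theta_i$ for the $i$th column of $\Theta$, so that $Y_i=\Theta_i\cdot X$. Since $\Theta$ has unit diagonal, the Cauchy–Schwarz inequality gives
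$$|y|_\infty^2\le y^\top\Theta^{-1}y\qquad\text{for all }y\in\mathbb R^p.\tag{3}$$
We say that an event holds *with high probability* (w.h.p.) if it fails with probability $O(\delta/T)$, union bounds over the vertices included. Our assumptions make $T/L$ larger than any prescribed constant, so a bounded number of such events hold together with probability at least $1-\delta$.

### 5.1. Some concentration inequalities

At a ring of clock $k$ we have $Y_k(t)=\varepsilon_t$, and the jump of $X_k$ is $\varepsilon_t-\varepsilon'_t$, where $\varepsilon'_t=Y_k(t-)$.

Consider a stationary trajectory. Given the clocks, each $Y_k(t)$ is standard Gaussian. The process is reversible, and the $\varepsilon'_t$ are the noise variables of the reversed process. Given the clocks, they are therefore i.i.d. standard Gaussian. Hence the increments of $X$ are those of $W-W'$, where each of $W$ and $W'$ has independent compound Poisson coordinates, with unit rate and standard Gaussian jumps. The processes $W$ and $W'$ are not independent of each other.

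Let $\Omega$ be the event on which, for every $k$:

- clock $k$ rings at most $4T$ times in all, and at most $CL$ times in each window $I$;
- $\sup_t|Y_k(t)|\le B$;
- on each half of the trajectory, the squared jumps of $X_k$ sum to $2T+O(L\sqrt T)$.

This event holds w.h.p. The first two points follow from Poisson and Gaussian tail bounds. For the third, expand $\sum(\varepsilon_t-\varepsilon'_t)^2$. Given the clocks, the two sums of squares are $\chi^2$ variables, with $T+O(\sqrt{TL})$ degrees of freedom w.h.p. The cross term is a Gaussian martingale transform whose coefficients $\varepsilon'_t$ may be truncated at $B$, so it is $O(B\sqrt{TL})$ w.h.p.

On $\Omega$, all jumps are at most $2B$, each $X_k$ varies by at most $8BT$, and $\hat s_k=1+O(L/\sqrt T)\in[1/2,2]$. Moreover, $\Theta_i\in\mathcal C$ for every $i$.

**Lemma 1.** *Let $g$ be a predictable process on $[0,T]$ with $|g|\le G$, and let $0<a\le1/(BG)$ and $x>0$. Outside an event of probability at most $2e^{-x}$, conditionally on the past at time $0$, we have on $\Omega$*
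$$\Big|\int_0^Tg\,dX_i+\int_0^TgY_i\,dt\Big|\le5aB^2\int_0^Tg^2dt+\frac xa .$$

*Proof.* Replace $g$ by $g\mathbf 1\{|Y_i(t-)|\le B\}$, which changes nothing on $\Omega$. With $v=-agY_i+a^2g^2/2$, the process
$$\exp\Big(a\int g\,dX_i-\int(e^v-1)\,dt\Big)$$
is a positive local martingale. As $|v|\le\frac32aB|g|\le\frac32$, we have $e^v-1\le v+2v^2\le-agY_i+5a^2B^2g^2$. Apply Markov's inequality, and then replace $g$ by $-g$. ∎

In particular, suppose that $|g|\le G$ and $\int g^2\le V$ on $\Omega$, with deterministic bounds satisfying $V\ge G^2L$. Truncating $g$ at $G$ and taking $a=B^{-1}\sqrt{L/V}$, we get w.h.p.
$$\int_0^T g\,dX_i=-\int_0^T gY_i\,dt+O(L\sqrt V).\tag{4}$$
Time reversal changes the sign of the jumps. If $g$ is predictable for the reversed process, the same argument gives
$$\int_0^T g\,dX_i=+\int_0^T gY_i\,dt+O(L\sqrt V).\tag{5}$$

The next lemma shows that functionals which are odd in time concentrate without any mixing.

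**Lemma 2.** *Let $f$ be a bounded functional of a path on $[0,h]$ which changes sign when the path is reversed. Let $f_I$ be its value on the window $I$ of a stationary trajectory. If $0<a\le1/(2\sup|f|)$, then with probability at least $1-2e^{-x}$,*
$$\Big|\sum_If_I\Big|\le a\sum_If_I^2+\frac xa.$$

*Proof.* On the complex $L^2$ space of the stationary law, consider the operator $\mathcal U\chi(z)=\mathbb E[(1+af)\chi(X(h))\mid X(0)=z]$. Since $1+af\ge0$ and $f$ is odd,
$$|(\mathcal U\chi,\chi)|\le\mathbb E\big[(1+af)|\chi(X(0))\chi(X(h))|\big]=\mathbb E|\chi(X(0))\chi(X(h))|\le(\chi,\chi).$$
Berger's power inequality [8] states that if a bounded operator satisfies $|(\mathcal U\chi,\chi)|\le(\chi,\chi)$ for all $\chi$, then so do its powers. Hence $\mathbb E\prod_I(1+af_I)=(\mathcal U^n1,1)\le1$. We conclude with Markov's inequality and the bound $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, applied to $f$ and to $-f$. ∎

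The last lemma plays the role of the lower bound in Lemma 1 of [3]. Put $P_t=e^{-t\Theta}$ and
$$Q_\tau(b)=\int_0^\tau|P_tb|^2dt=\tfrac12\,b^\top\Theta^{-1}(I-P_{2\tau})b.$$
Diagonalizing $\Theta$, we see that
$$|P_\tau b|^2\le Q_\tau(b)/\tau,\qquad b^\top\Theta^{-1}(I-P_t)^2b\le2Q_\tau(b)\quad\text{for }0\le t\le2\tau.\tag{6}$$
Together with (3), this gives $|b|_\infty^2\le6Q_1(b)$ for every $b$.

**Lemma 3.** *Let $V$ be the conditional variance of $b\cdot X(\tau)$ given $X(0)$ and the clocks. It depends only on the clocks in $(0,\tau]$. If $|b|_\infty^2\le6Q_\tau(b)$, then $\mathbb P(V\ge cQ_\tau(b))\ge c$.*

*Proof.* Write $Q=Q_\tau(b)$, and assume $b\neq0$. Read the clocks backward from time $\tau$, as Poisson processes $N_k$, and let $\tilde N_k(dt)=N_k(dt)-dt$. Start from $\beta(0)=b$, and replace $\beta$ by $\beta-\beta_k\Theta_k$ at each ring of $N_k$. By induction on the rings, the coefficient in $b\cdot X(\tau)$ of the noise at such a ring is $\beta_k(t-)$. Therefore
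$$V=\sum_k\int_0^\tau\beta_k(t-)^2N_k(dt).$$
The process $\beta$ is bounded, because $\beta^\top\Theta^{-1}\beta$ does not increase. Computing with a stationary start,
$$\mathbb E\int_0^\tau|\beta|^2dt=\mathbb EV\le\mathrm{Var}\big(b\cdot(X(\tau)-X(0))\big)=2b^\top\Theta^{-1}(I-P_\tau)b\le4Q.$$
Variation of constants gives
$$\beta(t)=P_tb-\sum_k\int_0^tP_{t-s}\Theta_k\,\beta_k(s-)\tilde N_k(ds).$$
Consider $S=\sum_k\int_0^\tau\beta_k(t-)(P_tb)_kN_k(dt)$. Since $\int_s^\tau\Theta P_{2t-s}\,dt=\frac12(P_s-P_{2\tau-s})$, we obtain
$$S=Q+\frac12\sum_k\int_0^\tau\beta_k(s-)\,(P_sb+P_{2\tau-s}b)_k\,\tilde N_k(ds).$$
By (3) and (6), $|P_tb|_\infty\le|b|_\infty+\sqrt{2Q}\le C\sqrt Q$ for $t\le2\tau$. Thus $\mathbb ES=Q$ and $\mathrm{Var}\,S\le CQ^2$. The Paley–Zygmund inequality yields $\mathbb P(S\ge Q/2)\ge c_1$.

Finally, $S^2\le V\bar V$, where $\bar V=\sum_k\int_0^\tau(P_tb)_k^2N_k(dt)$ has mean $Q$. As $\mathbb P(\bar V>2Q/c_1)\le c_1/2$, we have $V\ge c_1Q/8$ with probability at least $c_1/2$. ∎

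### 5.2. Size of the collection

Let $\mathcal S=\{b:|b|_0\le2d+2,\ |b|_\infty\le5\}$. On $\Omega$, it contains every $b\in\mathcal C$ and every difference $b-\Theta_i$. Fix a deterministic $T^{-3}$-net $\mathcal S_0$ of $\mathcal S$ for the $\ell^1$ norm, with $\log|\mathcal S_0|\le CdL$. On $\Omega$, replacing $b$ by its nearest net point changes every increment of $b\cdot X$ by at most $1/T$.

**Lemma 4.** *With tuning (B), $\log|\mathcal M|\le CdL$. With tuning (A), $\log|\mathcal M|\le CdL^2/\rho^2$ w.h.p.*

*Proof.* The first bound follows by comparing volumes on each support.

For the second, cut $[-T,0]$ into $\lceil C_1dL\rceil$ windows of equal length $\tau$. Fix $b\in\mathcal S_0$ with $Q_\tau(b)\ge C_2L$. By Lemma 3, in each window, with probability at least $c$ the clocks give $b\cdot X$ a conditional variance at least $cC_2L$ at the end of the window. For $C_2$ large, a Gaussian variable with this variance falls in a given interval of length $6B$ with probability at most $1/2$. Consequently,
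$$\mathbb P\Big(\sup_{t\le 0}|b\cdot(X(t)-X(-T))|\le3B\Big)\le(1-c/2)^{C_1dL}.$$
For $C_1$ large, we can take a union bound over $\mathcal S_0$. Since $Q_\tau^{1/2}$ is a norm bounded by $\sqrt T\,|\cdot|$, we get w.h.p.
$$Q_\tau(b)\le CL\qquad\text{for all }b\in\mathcal C.$$
By (6), each $b\in\mathcal C$ then splits as $b=b'+b''$, with $b''=P_\tau b$ and
$$b'^\top\Theta^{-1}b'\le CL,\qquad|b''|^2\le CdL^2/T\le(\rho/16)^2.$$
The last inequality holds for $c_0$ small, because $T\ge\sqrt d/c_0^2$ under tuning (A).

Put $\eta=\rho/(32\sqrt d)$. If $|y_k|>\eta$, replacing $y$ by $y-\mathrm{sign}(y_k)\eta\Theta_k$ lowers $y^\top\Theta^{-1}y$ by at least $\eta^2$. So $b'$ is within $\eta$, in sup norm, of a sum of at most $CL/\eta^2$ vectors $\pm\eta\Theta_k$. There are at most $(2p+1)^{CL/\eta^2}$ such sums.

Suppose that $b_1,b_2\in\mathcal C$ lead to the same sum. Restricting to the union of their supports, we get
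$$|b_1-b_2|\le2\eta\sqrt{2d+2}+|b_1''|+|b_2''|\le\rho/4.$$
As $\hat s_k\le2$, each sum corresponds to at most one element of $\mathcal M$. ∎

### 5.3. Proof of Theorem 1 and Corollary 1

We work on $\Omega$. Under both tunings, $Th\ge L^4/(2c_0^2)$. Let $F_i(s,t)=Y_i(t)-Y_i(s)$, so that $F_i=\varphi_{\Theta_i}$.

**a. A formula for $\Theta_{ij}$.** Apply (4) to $\int Y_i(t-)dX_j$ and (5) to $\int Y_i(t)dX_j$, with $V=B^2T$. The second integral exceeds the first by $\Theta_{ij}$ times the sum of the squared jumps of $X_j$. Hence, w.h.p.,
$$\frac1T\int_0^TY_iY_j\,dt=\Theta_{ij}+O(L^{3/2}/\sqrt T).\tag{7}$$

For $i\ne j$, the coordinates $X_i$ and $X_j$ never jump together. So $\sum_IX_i(I)X_j(I)=J_{ij}+J_{ji}$, where
$$J_{ij}=\sum_I\int_I\big(X_j(t-)-X_j(t_I)\big)\,dX_i(t).$$
Suppose that clock $j$ rings $n_I$ times in $I$. The integrand is at most $2Bn_I\le CL^{3/2}$, and its squared integral is at most $4B^2h\sum_In_I^2\le CL^2hT$. By (4) and Fubini's theorem,
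$$J_{ij}=-\sum_I\int_I\Big(\int_s^{t_I+h}Y_i\,dt\Big)dX_j(s)+O(L^2\sqrt{hT}).$$
The new integrand is bounded by $Bh$ and is predictable for the reversed process. By (5), we may replace $dX_j(s)$ by $Y_j(s)ds$ at a cost $O(L^{3/2}h\sqrt T)$. Adding $J_{ji}$, we get
$$\sum_IX_i(I)X_j(I)=-\sum_I\Big(\int_IY_i\Big)\Big(\int_IY_j\Big)+O(L^2\sqrt{hT}).$$
On each window, $\iint_{s<t}F_iF_j=h\int_IY_iY_j-(\int_IY_i)(\int_IY_j)$. With (7), this yields w.h.p.
$$\Theta_{ij}=\langle F_i,F_j\rangle-\frac1{Th}\sum_IX_i(I)X_j(I)+O\Big(\frac{L^2}{\sqrt{Th}}\Big).\tag{8}$$

**b. Accuracy of $\ell_i$.** Let $G_i(s,t)=\mathrm{clip}(Y_i(s)+Y_i(t))$. Since $2Y_i(t)=F_i(s,t)+G_i(s,t)$ on $\Omega$,
$$\hat s_i\ell_i(b)=\langle\varphi_b,F_i\rangle+\langle\varphi_b,G_i\rangle-M_i(b),\qquad M_i(b)=\frac2T\Big(\int g_b\,dX_i+\int g_bY_i\,dt\Big).$$

We first bound $M_i$. By (4), $M_i(\Theta_j)=O(L^{3/2}/\sqrt T)$. The Cauchy–Schwarz inequality gives $\int(g_b-g_{\Theta_j})^2\le T\|\varphi_b-F_j\|^2$. The collection $\mathcal M$ is known at time $0$, so Lemma 1 applies to $g_b-g_{\Theta_j}$, with $a=1/(160B^2)$ and $x=\log|\mathcal M|+4L$. Thus w.h.p., for all $i$, $j$ and $b\in\mathcal M$,
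$$|M_i(b)-M_i(\Theta_j)|\le\tfrac1{16}\|\varphi_b-F_j\|^2+CL(\log|\mathcal M|+L)/T.$$

We turn to the term in $G_i$. For a fixed $b$, we have $\langle\varphi_b-\varphi_{\Theta_j},G_i\rangle=n^{-1}\sum_If_I$, where
$$f_I=h^{-2}\iint_{s<t,\ s,t\in I}(\varphi_b-\varphi_{\Theta_j})\,G_i .$$
This functional changes sign under time reversal. Moreover, $|f_I|\le4B^2$ and $n^{-1}\sum_If_I^2\le2B^2\|\varphi_b-\varphi_{\Theta_j}\|^2$. Apply Lemma 2 to every point of $\mathcal S_0$, with $a=1/(32B^2)$ and $x=CdL$. We get w.h.p., for all $b\in\mathcal S$,
$$|\langle\varphi_b-F_j,G_i\rangle|\le\tfrac1{16}\|\varphi_b-F_j\|^2+CL^2dh/T+CB/T.$$
Lemma 2 with $a=B^{-2}\sqrt{L/n}$ also gives $\langle F_j,G_i\rangle=O(L^{3/2}/\sqrt T)$.

Finally, $|\langle\varphi_b,F_i\rangle|\le2B^2$ and $\hat s_i=1+O(L/\sqrt T)\ge1/2$. Collecting these bounds, we have for all $i$, $j$ and $b\in\mathcal M$,
$$|\ell_i(b)-\langle\varphi_b,F_i\rangle|\le\tfrac14\|\varphi_b-F_j\|^2+R,\qquad R=C\Big(\frac{L^2}{\sqrt T}+\frac{L\log|\mathcal M|}T+\frac{L^2dh}T\Big).\tag{9}$$

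**c. An oracle inequality.** By (9) with $j=i$, the quantity $\mathrm{Crit}_i(b)+\|F_i\|^2$ differs from $\|\varphi_b-F_i\|^2$ by at most $\frac12\|\varphi_b-F_i\|^2+2R$. Therefore
$$\|\varphi_{\hat b_i}-F_i\|^2\le3\min_{b\in\mathcal M}\|\varphi_b-F_i\|^2+8R.$$

To bound the minimum, fix $e\in\mathcal S_0$ and consider
$$Z_I=h^{-2}\iint_{s<t,\ s,t\in I}\min\big\{(e\cdot(W(t)-W(s)))^2,\,16B^2\big\}.$$
These variables are i.i.d., lie in $[0,8B^2]$, and have mean at most $h|e|^2$. By Chernoff's bound, $\sum_IZ_I\le2nh|e|^2+8B^2x$ with probability at least $1-e^{-x}$. The same holds for $W'$. Taking $x=CdL$, we obtain w.h.p., for all $e\in\mathcal S$,
$$\big\|\min\{|e\cdot(X(t)-X(s))|,\,4B\}\big\|^2\le C(h|e|^2+R).$$
Since $\Theta_i\in\mathcal C$ and $\mathcal M$ is maximal, some $b\in\mathcal M$ satisfies $|b-\Theta_i|\le2\rho$. Clipping is a contraction, so the last bound with $e=b-\Theta_i$ controls $\|\varphi_b-F_i\|^2$. Hence
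$$\|\varphi_{\hat b_i}-F_i\|^2\le C(h\rho^2+R).\tag{10}$$

**d. Conclusion.** We have the identity
$$\langle\varphi_{\hat b_j},F_i\rangle+\langle\varphi_{\hat b_i},F_j\rangle-\langle\varphi_{\hat b_i},\varphi_{\hat b_j}\rangle=\langle F_i,F_j\rangle-\langle\varphi_{\hat b_i}-F_i,\varphi_{\hat b_j}-F_j\rangle.$$
By (9) and (10), the first three terms of (2) sum to $\langle F_i,F_j\rangle+O(h\rho^2+R)$. By (8), the last term of (2) is $O(L)$, so removing the factor $\hat s_i\hat s_j$ costs $O(L^2/\sqrt T)$. Using (8) once more,
$$|\hat\Theta_{ij}-\Theta_{ij}|\le C\Big(\frac{L^2}{\sqrt{Th}}+h\rho^2+\frac{L\log|\mathcal M|}T+\frac{L^2dh}T\Big).$$
By Lemma 4, this is $O(L^2d^{1/4}/\sqrt T)$ under tuning (A), and $O(L^2(T^{-1/2}+d/T))$ under tuning (B). Theorem 1 follows.

For the corollary, take $\delta=1/3$, and let $T$ be the stated bound with a large constant $C_1$. Then $L\le C\log(p/\kappa)\log C_1$, so $L^2\psi/\kappa$ is as small as we wish. It remains to threshold $|\hat\Theta_{ij}|$ at $\kappa/2$. ∎

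### 5.4. Proof of Theorem 2

Here $o(1)$ refers to $d\to\infty$, uniformly in the allowed $\kappa$. The notation $\tilde O(\cdot)$ hides an absolute power of $\log d$.

**a. Two families of models.** Let $m$ be the largest even integer with $m\le d-1$, and set
$$\alpha=\sqrt\kappa,\qquad\gamma=\kappa/\sqrt m,\qquad\lambda=m\gamma\ge1,\qquad\nu=m^{-3}.$$
We use the vertices $1$ and $2$, together with $m$ vertices which we call *ordinary*. The remaining vertices are isolated and play no role.

Group the ordinary vertices in pairs. Give the two members of each pair opposite signs $\sigma_k=\pm1$, uniformly at random and independently across pairs. Define
$$v=(\alpha,\alpha,\sqrt{1-\gamma},\dots,\sqrt{1-\gamma}),\qquad u=(\alpha,\pm\alpha,\sqrt\gamma\,\sigma),$$
$$K_0=\nu I+vv^\top+(1-2\kappa)(e_1e_1^\top+e_2e_2^\top),\qquad K=K_0+uu^\top .$$
The diagonal entries of $K$ equal $1+\nu$. The entry $K_{12}$ is $2\kappa$ or $0$, according to the sign of $u_2$. All other entries are at least $\alpha/2\ge2\kappa$. Hence $K\in\mathcal K(p,d,\kappa)$, and the sign of $u_2$ decides whether $\{1,2\}$ is an edge.

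Let $\Lambda$ be the power of $\log m$ given by Lemma 5 below, and let $N=\lfloor m/(\gamma\Lambda^2)\rfloor\le m^2$. Take as data the initial state and the first $N$ updates of these $m+2$ vertices. We show that, for either sign of $u_2$, the law of the data averaged over $\sigma$ is within $o(1)$ in total variation of one law $\mathbb Q$.

This proves the theorem. Indeed, if $T\le\sqrt d/(\kappa\Lambda^3)$, then $(m+2)T=o(N)$. So at most $N$ updates occur with probability $1-o(1)$, and their times carry no information. From now on, the sign of $u_2$ is fixed.

**b. The reference law.** Put $z=v\cdot X$ and $s=u\cdot X$. At an update of vertex $k$ with jump $\Delta$, define
$$y=\Delta+v_kz+(1-2\kappa)X_k\mathbf 1_{\{k\le2\}},$$
where $z$ and $X_k$ are taken before the jump. This change of variable does not involve $u$.

Let $\mathbb P_\sigma$ be the law under which $X(0)\sim\mathcal N(0,K^{-1})$ and, at each step, $k$ is uniform and $y\sim\mathcal N(-u_ks,1)$. Compared with the true dynamics, the conditional variance of a jump changes by $O(\nu)$. Its conditional mean changes by $\nu X_k-\nu(KX)_k/(1+\nu)$, whose second moment under the true stationary law is $O(\nu)$. The Kullback–Leibler divergence between the two laws is thus $O(N\nu)=o(1)$, and we may work with $\mathbb P_\sigma$.

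Let $\mathbb Q$ be the law under which $X(0)\sim\mathcal N(0,K_0^{-1})$ and, at each step, $k$ is uniform and $y\sim\mathcal N(0,1+u_k^2)$. It depends neither on $\sigma$ nor on the sign of $u_2$.

Set $A=10\sqrt{\log m}$. Let $E_\sigma$ be the event that $|z|$, $|s|$, $|X_1|$, $|X_2|$ and $|y|$ stay below $A$ throughout the $N$ steps. Under the true law and given the updated vertices, these variables are centred Gaussian with variance at most $3$. Hence $\mathbb P_\sigma(E_\sigma)=1-o(1)$. Put
$$Z_\sigma=\mathbf 1_{E_\sigma}\frac{d\mathbb P_\sigma}{d\mathbb Q},\qquad Z=\mathbb E_\sigma Z_\sigma .$$
Then $\mathbb E_{\mathbb Q}Z=1-o(1)$, and $Z$ is below the density of the mixture. It therefore suffices to prove $\mathbb E_{\mathbb Q}Z^2\le1+o(1)$.

**c. The second moment.** Let $\sigma'$ be an independent copy of $\sigma$, with associated $u'$ and $s'$. Set
$$q=\sigma\cdot\sigma'/m,\qquad\eta=|q|+m^{-1/2}.$$
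Let $\ell$ and $\ell'$ be the one-step likelihood ratios of $\mathbb P_\sigma$ and $\mathbb P_{\sigma'}$ with respect to $\mathbb Q$. For a function $\Phi$ of the state $\zeta=(z,X_1,X_2,s,s')$, define
$$\mathcal T\Phi(\zeta)=\mathbb E_{\mathbb Q}\big[\ell\ell'\,\Phi(\zeta^+)\mathbf 1_{\{|y|\le A\}}\mid\zeta\big],$$
where $\zeta^+$ is the next state. If $|\zeta|_\infty\le A$ and $|y|\le A$, then $|\zeta^+|_\infty\le4A$.

**Lemma 5.** *There is an absolute constant $C\geq1$ such that, with $\Lambda=(\log m)^C$, the following holds for all large $m$ and all $\sigma,\sigma'$. Some function $\Phi$ satisfies*
$$e^{-\Lambda\eta}\le\Phi\le e^{\Lambda\eta}\ \text{ on }\{|\zeta|_\infty\le4A\},\qquad\mathcal T\Phi\le(1+\Lambda\gamma\eta^2)\Phi\ \text{ on }\{|\zeta|_\infty\le A\}.$$

We prove the lemma in Section 5.5.

The likelihood ratio of the initial state is $(1+u^\top K_0^{-1}u)^{1/2}e^{-s^2/2}$. The vector $(0,0,\sigma)$ is an eigenvector of $K_0$ with eigenvalue $\nu$. Hence $u^\top K_0^{-1}u'=\lambda q/\nu+c_*$, where $c_*$ does not depend on $\sigma,\sigma'$ and $0\le c_*\le2\kappa/(1-2\kappa)\le1$. A Gaussian integral shows that the product of the two initial ratios has mean $(1-\varrho^2)^{-1/2}$ under $\mathbb Q$, where
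$$\varrho=\frac{\lambda q/\nu+c_*}{1+\lambda/\nu+c_*}.$$
Note that $|\varrho|\le\eta$ and $(1-\varrho^2)^{-1/2}\le m^2$. Iterating Lemma 5 over the $N$ steps, we get
$$\mathbb E_{\mathbb Q}[Z_\sigma Z_{\sigma'}]\le(1-\varrho^2)^{-1/2}\exp\big(2\Lambda\eta+m\eta^2/\Lambda\big).$$

The variable $q$ is an average of $m/2$ independent signs, so $\mathbb P(|q|\ge x)\le2e^{-mx^2/4}$. The event $|q|>1/2$ contributes at most $2m^2\exp(-m/16+4\Lambda+4m/\Lambda)=o(1)$.

On $|q|\le1/2$, put $U=\sqrt m\,\eta$. The bound above is at most
$$\exp\big(2\Lambda m^{-1/2}U+(\Lambda^{-1}+C/m)U^2\big).$$
Both coefficients tend to zero, and $U$ has sub-Gaussian tails uniformly in $m$. The expectation is thus $1+o(1)$. ∎

### 5.5. Proof of Lemma 5

Let $H_j$ be the orthonormal Hermite polynomials for the standard Gaussian density $\phi$. They satisfy $H_j'=\sqrt jH_{j-1}$ and $|H_j(s)|\le(1+|s|)^j$. Write $\mathsf H_j=H_j(s)H_j(s')$, and let
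$$\nabla^2=\partial_s^2+\partial_{s'}^2,\qquad\mathcal A=\nabla^2-s\partial_s-s'\partial_{s'} .$$
The operator $\mathcal A$ multiplies $H_j(s)H_l(s')$ by $-(j+l)$.

We shall use the inequalities $\gamma\le\eta$, $\gamma\le\kappa\le\lambda\eta$ and $\lambda\eta^2\ge1/m$. The assumption $\kappa\le(\log d)^{-3}$ also gives $\alpha A^2=o(1)$.

**a. The weight of one step.** Write $(u_k,u'_k)=(r\tau,r\tau')$, with $r=|u_k|$ and $\tau,\tau'=\pm1$. The density of $y$ under $\mathbb Q$, multiplied by $\ell\ell'$, equals $\phi(y)w$, where
$$w=\sqrt{1+r^2}\,\exp\Big(-ry(\tau s+\tau's')-\frac{r^2(s^2+s'^2)}2-\frac{r^2y^2}{2(1+r^2)}\Big).$$
A Gaussian integral and Mehler's formula give
$$\int_{\mathbb R}w\,\phi\,dy=\sum_{j\ge0}\Big(\frac{\tau\tau'r^2}{1+r^2}\Big)^j\mathsf H_j .$$
For $k\le2$, we have $r=\alpha$ and $\tau\tau'=1$. For a uniform ordinary vertex, we have $r=\sqrt\gamma$ and $\mathbb E[\tau\tau']=q$, and $(\tau,\tau')$ has the same law as $(-\tau,-\tau')$. With $\omega=\kappa/(1+\kappa)$, we get on $\{|\zeta|_\infty\le A\}$
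$$(m+2)(\mathcal T1-1)\le\lambda q\,\mathsf H_1+\lambda\gamma\,\mathsf H_2+2\sum_{j\ge1}\omega^j\mathsf H_j+\tilde O(\lambda\eta^2).\tag{11}$$

**b. The test function.** We cancel the three main terms of (11). Define
$$f=\frac q2\mathsf H_1+\frac\gamma4\mathsf H_2+\frac1\lambda\sum_{j\ge1}\frac{\omega^j}j\mathsf H_j,\qquad g=(1-\lambda\mathcal A)^{-1}(\partial_s+\partial_{s'})f,$$
where the inverse acts on Hermite coefficients. The main terms of (11) sum to $-\lambda\mathcal Af$. Put
$$\xi=u_1X_1+u_2X_2,\qquad D=f-\xi g,\qquad\Phi=1+D+\frac\gamma2(z^2-1)\nabla^2D .$$
Since $\omega A^2=o(1)$, the series defining $f$ and $g$ converge geometrically on $\{|\zeta|_\infty\le4A\}$. On this set, $f$, $g$ and their derivatives up to order six are $\tilde O(\eta)$. In particular, $\Phi=1+\tilde O(\eta)$.

In the next two steps, we integrate Taylor polynomials in $y$ over $\mathbb R$ rather than over $[-A,A]$. This costs $\tilde O(m^{-50})$, which is negligible.

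**c. Update of an ordinary vertex.** The coordinates $X_1$ and $X_2$ are unchanged, and
$$\Delta=y-\sqrt{1-r^2}\,z,\qquad z^+=r^2z+\sqrt{1-r^2}\,y,\qquad s^+=s+r\tau\Delta,\qquad s'^+=s'+r\tau'\Delta .$$
Keep the function $D$ fixed, and consider the average over $(\tau,\tau')$ of
$$w\cdot\Big(D+\frac{r^2}2(z^2-1)\nabla^2D\Big)(\zeta^+).$$
This is an even function of $r$, and its fourth derivative is $\tilde O(\eta)$ for $|r|\le\sqrt\gamma$. Its value at $r=0$ is $D$. Up to terms containing $\tau\tau'$, which contribute $\tilde O(|q|\eta)$, its coefficient of $r^2$ is
$$\tfrac12(y^2-1)(s^2+s'^2-1)D-y(y-z)(s\partial_s+s'\partial_{s'})D+\tfrac12\big((y-z)^2+y^2-1\big)\nabla^2D.$$
The integral of this expression against $\phi(y)$ is $\mathcal AD+\frac12(z^2-1)\nabla^2D$. An ordinary update therefore maps $\Phi-1$ to
$$\Phi-1+\gamma\mathcal AD+\tilde O(\gamma\eta^2).\tag{12}$$

**d. Update of a vertex $k\le2$.** Now $\Delta=y-X_k+\tilde O(\alpha)$, and each of $s$, $s'$ and $\xi$ increases by $u_k\Delta$. Moreover, $w=1-u_ky(s+s')+\tilde O(\kappa)$ and $\xi=\tilde O(\alpha)$. Hence
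$$wD(\zeta^+)=D-u_ky(s+s')f+u_k(y-X_k)\big((\partial_s+\partial_{s'})f-g\big)+\tilde O(\kappa\eta).$$
The last term of $\Phi$ is $\tilde O(\gamma\eta)$ both before and after the step. Integrating in $y$, this update maps $\Phi-1$ to
$$\Phi-1-u_kX_k\big((\partial_s+\partial_{s'})f-g\big)+\tilde O(\lambda\eta^2).\tag{13}$$

**e. Conclusion.** Combine (11) with $m$ times (12) and with (13) for $k=1,2$. We obtain
$$(m+2)(\mathcal T\Phi-\Phi)\le\xi\big(g-\lambda\mathcal Ag-(\partial_s+\partial_{s'})f\big)+\tilde O(\lambda\eta^2)=\tilde O(\lambda\eta^2).$$
Thus $\mathcal T\Phi\le\Phi+\tilde O(\gamma\eta^2)$.

If $\eta\le(\log m)^{-C_1}$ for a large enough $C_1$, then $\Phi\ge1/2$ and the lemma follows. Otherwise, we take $\Phi=1$ instead. In this case (11) gives $\mathcal T1\le1+\tilde O(\gamma\eta)$, which is $1+\tilde O(\gamma\eta^2)$ because $1/\eta\le(\log m)^{C_1}$. ∎

### 5.6. Proof of Proposition 1

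By linearity, $X=X^{\rm a}+X^{\rm b}$. Here $X^{\rm a}$ starts from the given state and has no noise, while $X^{\rm b}$ starts from $0$. The process $X^{\rm a}$ may be arbitrarily large, but it is a function of the clocks.

Given the clocks, the covariance of $X^{\rm b}(t)$ is at most $\Theta^{-1}$. Indeed, adding an independent stationary initial state would make it equal to $\Theta^{-1}$. As in Section 5.1, w.h.p. each clock rings between $T/2$ and $4T$ times, and $\sup_t|X^{\rm b}(t)|_\infty\le8BT$.

Fix $i$, and write accordingly $\mathbf X=\mathbf X^{\rm a}+\mathbf X^{\rm b}$. Then $\mathbf X_i=\mathbf X\theta+\varepsilon$, with $\theta_i=0$ and $\theta_j=-\Theta_{ij}$ for $j\ne i$. W.h.p., $|\varepsilon|=\sqrt{n_i}+O(\sqrt L)$.

**a. A net.** For each set $U\not\ni i$ of at most $2d$ vertices, take two nets:

- a deterministic $T^{-4}$-net, for the $\ell^1$ norm, of the vectors $b'$ supported in $U$ with $|b'|_\infty\le1$;
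- a $1/(2T)$-net of the ball of radius $T^3$ in the span of the columns of $\mathbf X^{\rm a}$ indexed by $U$, whose points $a'$ depend only on the clocks.

This gives at most $e^{CdL}$ vectors $x=a'+\mathbf X^{\rm b}b'$. Suppose that
$$b_i=0,\qquad|b|_0\le2d,\qquad|b|_\infty\le1,\qquad|\mathbf Xb|\le T.\tag{14}$$
Then $|\mathbf X^{\rm a}b|\le T^3$, so $\mathbf Xb$ is within $1/T$ of one of these vectors, with $b'$ the net point of $b$.

**b. A lower bound on the design.** Fix a net point $b'$ with $|b'|_\infty\ge1/2$, so that $Q_1(b')\ge1/24$. Cut $[0,T]$ into slots of length two. Call a slot *good* if clock $i$ rings in its second half and if, over the unit interval preceding the last such ring, the variance $V$ of Lemma 3 is at least $c$.

This last ring is a stopping time for the reversed clocks. By Lemma 3, the slots are therefore good independently, each with probability at least $c$. So there are $cT$ good slots, except with probability $e^{-cT}$.

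Now condition on the clocks and fix $a'$. At the last ring of clock $i$ in a good slot, the entry of $x$ is Gaussian given the past of the slot, with variance at least $c$. It exceeds a constant in absolute value with conditional probability at least $1/2$. Hence $|x|^2\ge cT$, except with probability $e^{-cT}$.

Since $T\ge CdL$, we can take a union bound, first over $b'$ and then over $a'$. By homogeneity, w.h.p.,
$$|\mathbf Xb|^2\ge cT|b|_\infty^2\qquad\text{whenever }b_i=0\text{ and }|b|_0\le2d.\tag{15}$$

**c. Conclusion.** Given the clocks, each entry of a net vector $x$ depends only on earlier noise variables. Thus $\mathbb E\exp(\varepsilon\cdot x/2-|x|^2/8)=1$. A union bound and the approximation of step a give w.h.p.
$$4\,\varepsilon\cdot\mathbf Xb\le\tfrac32|\mathbf Xb|^2+CdL\qquad\text{for all }b\text{ satisfying (14)}.$$

Let $e=\hat\theta^{(i)}-\theta$ and $b=e/\max(1,|e|_\infty)$. By definition of $\hat\theta^{(i)}$, we have $|\mathbf Xe|^2\le2\varepsilon\cdot\mathbf Xe$, and so $|\mathbf Xb|^2\le2\varepsilon\cdot\mathbf Xb$. In particular $|\mathbf Xb|\le2|\varepsilon|$, and $b$ satisfies (14). It follows that $|\mathbf Xb|^2\le CdL$.

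By (15), $|b|_\infty\le C\sqrt{dL/T}<1$, so $b=e$. Finally,
$$\tilde s_i=|\varepsilon-\mathbf Xe|/\sqrt{n_i}=1+O(\sqrt{dL/T}),$$
and the bound on $\tilde\Theta_{ij}$ follows. ∎
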